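\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\mathsf d}
\renewcommand{\d}{\,\mathrm d}

\title{\bf Contracting Maps from Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold with curvature operator at least one, for example any closed three-manifold with sectional curvature at least one. Geodesics in an expanding Ricci soliton define a map onto $M$ from the spherical space form diffeomorphic to $M$. We show that this map decreases distances on a compact set whose image is all of $M$. This gives the sharp Bonnet--Myers theorem, with rigidity, for every spherical space form. If $M$ has at least $7/8$ of the model volume, the map is a bi-Lipschitz contraction everywhere, with bounds independent of the dimension. We do not obtain exact preservation of normalized volume, except for locally homogeneous metrics.

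On nonnegatively curved planes we do obtain it, using the Ricci flow and Hamilton's Harnack inequality. Finally, we show that Caffarelli's contraction theorem fails for heat kernels on hyperbolic space, which answers a question of Aryan.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation and background}

Many comparison theorems follow at once from a single $1$-Lipschitz map out of a model space. The prototype is Caffarelli's theorem for the Gaussian measure \cite{Caffarelli}. E.~Milman conjectured that every metric on $\Sph^n$ with $\Ric\geq n-1$ is the image of the round sphere under a contraction preserving normalized volume \cite{Milman}. Aryan, Han and Zhu proved this for $n=2$, by combining the Weyl embedding theorem with inverse mean curvature flow \cite{AHZ}. The eigenvalue comparison that it implies is due to Lin, Wang and Xu \cite{LWX}. For $n\geq3$ the conjecture is false \cite{Aryan,LWX}, and this led to the following problem \cite{Aryan}.

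\begin{question}[Aryan]
Do the contraction and the eigenvalue comparison hold when the sectional curvature is at least one?
\end{question}

For $n\geq3$, the method of \cite{AHZ} covers convex hypersurfaces and convex domains of the sphere, but a general metric has no such realization. Ge and Serres treat small perturbations of round spheres of radius less than one \cite{GeSerres}. Ding, Ge and Li obtain spectral gaps under two-sided sectional bounds \cite{DGL}.

We do not settle the question. We address its metric part, replacing the Weyl embedding by an intrinsic object available in every dimension: the expanding Ricci soliton that smooths the cone over the universal cover. This soliton is canonical, so the resulting maps are equivariant. Hence the model is the space form with the same topology as the manifold, which can be much smaller than the sphere.

\subsection*{Main results}

We write $\Rm\geq1$ when the curvature operator is at least that of the unit sphere. For $n\leq3$ this is equivalent to $\sec\geq1$. All manifolds are smooth and connected.

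\begin{theorem}[Comparison with the space form]\label{thm:main}
Let $(M^n,g)$ be closed, with $n\geq2$ and $\Rm\geq1$. Then there are a manifold $M_0=\Sph^n/\Gamma$ of constant curvature one diffeomorphic to $M$, a continuous map $T:M_0\to M$, a compact set $\mathcal R\subseteq M_0$, and $L\leq1$ such that
\[
 T(\mathcal R)=M,\qquad
 \dist_g(Tz,Tz')\leq L\,\dist_0(z,z')\quad\forall\,z,z'\in\mathcal R.
\]
Unless $g$ has constant curvature one, we may take $L<1$.

The isometry group of the universal cover of $M$ acts orthogonally on $\Sph^n$, by an action smoothly conjugate to the given one. The lift of $T$ is equivariant and the lift of $\mathcal R$ is invariant.
\end{theorem}

That $M$ is diffeomorphic to a space form is due to Hamilton \cite{Hamilton3,Hamilton4} and B\"ohm and Wilking \cite{BW}. Theorem~\ref{thm:main} is a metric refinement: the round metric is the largest one. For $k\geq2$, let $\operatorname{pack}_k(M)$ be the maximum of $\min_{i<j}\dist(x_i,x_j)$ over all $k$-tuples in $M$.

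\begin{corollary}[Bonnet--Myers for space forms]\label{cor:myers}
In the setting of Theorem~\ref{thm:main},
\[
 \diam M\leq\diam M_0,\qquad
 \operatorname{pack}_k(M)\leq\operatorname{pack}_k(M_0)\quad(k\geq2).
\]
Equality in any one of these holds if and only if $M$ is isometric to $M_0$.
\end{corollary}

The Grove--Shiohama theorem \cite{GS} gives $\diam M\leq\pi/2$ whenever $\Gamma$ is nontrivial. Corollary~\ref{cor:myers} gives the optimal bound for each space form. For instance, a metric with $\sec\geq1$ has diameter at most $\pi/3$ on $\Sph^3/Q_8$, and at most
\[
 \arccos\frac{3\sqrt2+\sqrt{10}}8\approx0.388
\]
on the Poincar\'e homology sphere.

\begin{corollary}[Locally homogeneous metrics]\label{cor:homogeneous}
If $g$ is also locally homogeneous, then $\mathcal R=M_0$ and $T$ preserves normalized volume. Hence $\lambda_k(M)\geq\lambda_k(M_0)$ for every $k$.
\end{corollary}

In the absence of symmetry, a volume bound makes the contraction global.

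\begin{theorem}[Global contractions]\label{thm:global}
In the setting of Theorem~\ref{thm:main}, suppose that $b:=\vol(M)/\vol(M_0)\geq7/8$. Then $\mathcal R=M_0$, the map $T$ is a homeomorphism, and
\[
 (6b-5)\,\dist_0(z,z')\leq\dist_g(Tz,Tz')\leq\dist_0(z,z')
 \qquad\forall\,z,z'\in M_0.
\]
Moreover, $(6b-5)\,T_\#\vol_0\leq\vol_g\leq T_\#\vol_0$, and $\lambda_k(M)\geq(6b-5)\lambda_k(M_0)$ for every $k$.
\end{theorem}

For the Euclidean model in dimension two, the Ricci flow gives a map with exactly constant Jacobian.

\begin{theorem}[Nonnegatively curved planes]\label{thm:plane}
Let $(\Sigma^2,g)$ be complete, with bounded Gaussian curvature $K\geq0$ and
$b:=\lim_{r\to\infty}\vol(B_r)/(\pi r^2)>0$.
Then there is a homeomorphism $T:\R^2\to\Sigma$ such that
\[
 T_\#(b\d z)=\vol_g,\qquad
 b\,|z-z'|\leq\dist_g(Tz,Tz')\leq|z-z'|\quad\forall\,z,z'\in\R^2.
\]
\end{theorem}

Comparing large balls shows that no injective contraction $\R^2\to\Sigma$ has a larger constant Jacobian. The map transfers planar inequalities to $\Sigma$. For example, the Li--Yau inequality \cite{LiYau} applied to $T^{-1}(\Omega)$ gives
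$\sum_{j=1}^k\lambda_j^D(\Omega)\geq2\pi bk^2/\vol(\Omega)$
for every bounded domain $\Omega\subseteq\Sigma$.

For the hyperbolic model, Aryan asked whether the heat kernel measure contracts onto all its log-concave perturbations \cite{Aryan}. It does not.

\begin{theorem}[Hyperbolic heat kernels]\label{thm:hyperbolic}
Let $n\geq2$, $o\in\Hyp^n$, and $\mu_t=p_t(o,\cdot)\vol$. For every sufficiently large $t$ there is a smooth convex function $W\geq0$ such that no $1$-Lipschitz map $\Hyp^n\to\Hyp^n$ sends $\mu_t$ to the probability measure proportional to $e^{-W}\mu_t$.
\end{theorem}

\subsection*{Further remarks and overview}

\paragraph{What remains open.}
We have no Lipschitz bound for $T$ outside $\mathcal R$, and in Theorem~\ref{thm:global} we only bound the Jacobian between $6b-5$ and $1$. The sharp eigenvalue comparison for general metrics with $\sec\geq1$ therefore does not follow, even for $n=3$.

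\paragraph{Related work.}
Sending a ray to its point at infinity is a classical use of Toponogov's theorem; see \cite{Petrunin} for the related gradient exponential map. Without equivariance, the exponential map of $M$ already gives a contraction from a subset of $\Sph^n$ onto $M$. Our additional input is a base point fixed by all symmetries, supplied by Deruelle's solitons \cite{Deruelle}.

The flow in Theorem~\ref{thm:plane} is the Kim--Milman construction \cite{KimMilman} along the Ricci flow, a combination that Serres used near the round two-sphere \cite{Serres}. Bonk and Lang obtained bi-Lipschitz parametrizations of such surfaces without prescribing the Jacobian \cite{BonkLang}. The statement of Theorem~\ref{thm:plane} may also be accessible from \cite{AHZ} by closing up large pieces of $\Sigma$; our proof uses no embedding.

\paragraph{Summary of the constructions.}
\begin{center}
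\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}c c p{72mm}@{}}
\hline
\textbf{Result}&\textbf{Contraction}&\textbf{Construction}\\ \hline
Theorem~\ref{thm:main}&$\mathcal R\to M$&rays from the tip of an expanding soliton\\
Theorem~\ref{thm:global}&$M_0\to M$&an entropy bound that excludes conjugate points\\
Theorem~\ref{thm:plane}&$\R^2\to\Sigma$&Ricci flow with the density $1+2tK$\\
\hline
\end{tabular}
\end{center}

\paragraph{Organization.}
Section~\ref{sec:soliton} constructs the endpoint map of a soliton. Section~\ref{sec:closed} applies it to closed manifolds. Sections~\ref{sec:plane} and~\ref{sec:hyperbolic} treat the plane and hyperbolic space.

\section{Soliton-generated contractions}\label{sec:soliton}

In this section $(X^n,g)$ is closed and simply connected, with $\Rm\geq1$, and is not the unit round sphere. The Bonnet--Myers theorem and Toponogov's maximal diameter theorem give $\diam X<\pi$. Let $g_C=\d\rho^2+\rho^2g$.

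We use the main theorem of \cite{Deruelle}, with the rate of convergence recorded in the introduction of that paper.

\begin{theorem}[Deruelle]\label{thm:deruelle}
There is a unique complete expanding gradient soliton $(N^{n+1},G,f)$,
\[
 \nabla^2f=\Ric+\tfrac12G,
\]
with nonnegative curvature operator that is asymptotic to the cone over $X$. Outside a compact set, $N$ has coordinates $(\rho,\varpi):N\to(\rho_0,\infty)\times X$ in which
\begin{equation}\label{eq:asymptotics}
 f=\rho^2/4,\qquad |\nabla^k(G-g_C)|_{g_C}=O(\rho^{-2-k})\quad(k\geq0).
\end{equation}
\end{theorem}

Uniqueness is relative to the coordinates at infinity: two such solitons are related by an isometry that induces the identity of the cone. Apply it to the coordinates $(\rho,\varpi)$ and $(\rho,\alpha\circ\varpi)$, where $\alpha$ is an isometry of $X$. We obtain an isometry $\hat\alpha$ of $N$ with
\begin{equation}\label{eq:extension}
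 \dist_X\bigl(\varpi(\hat\alpha y),\alpha\varpi(y)\bigr)\to0
 \qquad\text{as }y\to\infty.
\end{equation}
Symmetries of the cone are extended in this way in \cite{Lai}.

The function $f$ is proper and strictly convex. Thus $N$ is diffeomorphic to $\R^{n+1}$, and $f$ has a unique critical point $o$, the tip. Let $R$ be the scalar curvature and put $R_0=R(o)$. The standard soliton identities are
\begin{equation}\label{eq:identities}
 \nabla R=-2\Ric(\nabla f),\qquad
 \Delta R+\langle\nabla f,\nabla R\rangle+R+2|\Ric|^2=0.
\end{equation}
We identify the unit sphere of $T_oN$ with $\Sph^n$ and write $\gamma_u(r)=\exp_o(ru)$.

\begin{lemma}\label{lem:positive}
The sectional curvature of $N$ is positive.
\end{lemma}

\begin{proof}
Apply Hamilton's strong maximum principle \cite[Section~8]{Hamilton4} to the self-similar Ricci flow of $N$. It shows that the image of the curvature operator is invariant under parallel transport. By the Ambrose--Singer theorem, this image is the holonomy algebra $\mathfrak h$.

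Suppose that orthonormal vectors $x,y$ span a plane of curvature zero. Since the curvature operator is nonnegative, $x\wedge y$ lies in its kernel, so $y\perp\mathfrak hx$. Hence the holonomy group is not transitive on the unit sphere. By the Berger--Simons theorem \cite{Simons}, $N$ is locally symmetric or a nontrivial Riemannian product. In the second case both factors are noncompact, because $N$ is contractible. The curvature tends to zero at infinity, so in either case $N$ is flat. Then $X$ is the unit sphere, contrary to assumption.
\end{proof}

The next identity controls every geodesic from the tip, whether or not it minimizes.

\begin{lemma}\label{lem:energy}
Along $\gamma=\gamma_u$, set $V(r)=\nabla f-\frac r2\dot\gamma$. Then
\begin{equation}\label{eq:energy}
 |V(r)|^2+R(\gamma(r))+\int_0^rs\Ric(\dot\gamma,\dot\gamma)\d s=R_0.
\end{equation}
In particular, $R\leq R_0$ on $N$.
\end{lemma}

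\begin{proof}
The soliton equation gives $V'=\Ric(\dot\gamma)$, and $V(0)=0$. By \eqref{eq:identities},
\[
 \frac{\mathrm d}{\mathrm dr}\bigl(|V|^2+R\bigr)
 =2\Ric(\dot\gamma,V-\nabla f)=-r\Ric(\dot\gamma,\dot\gamma).\qedhere
\]
\end{proof}

Let $\widetilde{\mathcal R}\subseteq\Sph^n$ be the compact set of directions $u$ for which $\gamma_u$ is a ray.

\begin{proposition}[Endpoint map]\label{prop:endpoint}
The limit $\widetilde T(u)=\lim_{r\to\infty}\varpi(\gamma_u(r))$ exists uniformly on $\Sph^n$. Moreover, $\widetilde T(\widetilde{\mathcal R})=X$, and $\widetilde T$ is $L$-Lipschitz on $\widetilde{\mathcal R}$ for some $L<1$.
\end{proposition}

\begin{proof}
\noindent\emph{Step 1: convergence.}
By Lemma~\ref{lem:energy}, $|V|\leq\sqrt{R_0}$, so $|\nabla f|=r/2+O(1)$ along $\gamma_u$. With \eqref{eq:asymptotics}, this gives
\begin{equation}\label{eq:radial}
 \rho(\gamma_u(r))=r+O(1)
\end{equation}
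uniformly in $u$. Also, $|\mathrm d\varpi|=O(\rho^{-1})$ and $|\mathrm d\varpi(\nabla f)|=O(\rho^{-2})$. Since $\dot\gamma_u=\frac2r(\nabla f-V)$, we get $|\mathrm d\varpi(\dot\gamma_u)|=O(r^{-2})$. Thus the limit exists, and for large $r$,
\begin{equation}\label{eq:rate}
 \dist_X\bigl(\varpi(\gamma_u(r)),\widetilde Tu\bigr)\leq C/r.
\end{equation}
In particular, $\widetilde T$ is continuous.

\smallskip\noindent\emph{Step 2: surjectivity.}
Given $x\in X$, choose $y_j\to\infty$ with $\varpi(y_j)=x$. Join $o$ to $y_j$ by a minimizing geodesic with direction $u_j$. A subsequence of $u_j$ converges to some $u\in\widetilde{\mathcal R}$, and \eqref{eq:rate} gives $\widetilde Tu=x$.

\smallskip\noindent\emph{Step 3: contraction.}
For $u,v\in\widetilde{\mathcal R}$ at angle $\theta$, define $\theta_r\in[0,\pi]$ by
\[
 \dist_G(\gamma_u(r),\gamma_v(r))=2r\sin(\theta_r/2).
\]
By Toponogov's theorem, $\theta_r$ is nonincreasing in $r$. By \eqref{eq:asymptotics}, \eqref{eq:radial} and the distance formula on a cone, it tends to $\dist_X(\widetilde Tu,\widetilde Tv)$.

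By Lemma~\ref{lem:positive}, $\sec\geq\kappa>0$ near $o$. Fix a small $r_0$ and put $\varepsilon=\sqrt\kappa\,r_0$. Rauch comparison with the sphere of curvature $\kappa$ gives $\theta_{r_0}\leq F(\theta)$, where
\[
 F(\theta)=2\arcsin\Bigl(\varepsilon^{-1}
 \arcsin\bigl(\sin\varepsilon\,\sin\tfrac\theta2\bigr)\Bigr).
\]
Here $F(\theta)<\theta$ on $(0,\pi)$ and $F'(0)=\varepsilon^{-1}\sin\varepsilon<1$. Since $\diam X<\pi$, there is $L<1$ such that $\min\{F(\theta),\diam X\}\leq L\theta$ on $[0,\pi]$. This proves the Lipschitz bound.
\end{proof}

\begin{proposition}[Equivariance]\label{prop:equivariant}
There is a diffeomorphism $\Psi:\Sph^n\to X$ with the following property. For every isometry $\alpha$ of $X$, the map $\alpha_0:=\Psi^{-1}\alpha\Psi$ belongs to $O(n+1)$, preserves $\widetilde{\mathcal R}$, and satisfies $\widetilde T\alpha_0=\alpha\widetilde T$.
\end{proposition}

\begin{proof}
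Fix a small $r_0>0$. The sphere $\partial B_{r_0}(o)$ is transverse to $\nabla f$, so the flow lines of $\nabla f$ identify it diffeomorphically with each large level set of $\rho$. Parametrize these lines by $\rho$. Their $X$-coordinate then follows a $\rho$-dependent vector field whose $C^k$ norms are $O(\rho^{-3})$, by \eqref{eq:asymptotics}. The flow of this field converges to a diffeomorphism of $X$ as $\rho\to\infty$. Therefore the limit $\Psi(u)$ of $\varpi$ along the flow line through $\gamma_u(r_0)$ defines a diffeomorphism.

Since $\Ric>0$, the first identity in \eqref{eq:identities} shows that $o$ is the only critical point of $R$. Hence $\hat\alpha$ fixes $o$. The function $f\circ\hat\alpha-f$ has zero Hessian and vanishes to first order at $o$, so $\hat\alpha$ preserves $f$. It therefore permutes the flow lines of $\nabla f$, the geodesics from $o$, and the rays from $o$. By \eqref{eq:extension},
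\[
 \Psi\circ\mathrm d\hat\alpha_o=\alpha\circ\Psi,\qquad
 \widetilde T\circ\mathrm d\hat\alpha_o=\alpha\circ\widetilde T.
\]
Thus $\alpha_0=\mathrm d\hat\alpha_o$ has the stated properties.
\end{proof}

\section{Closed contractions}\label{sec:closed}

If $g$ has constant curvature one, all the assertions hold with $M_0=M$ and $T=\mathrm{id}$. Otherwise we apply Section~\ref{sec:soliton} to the universal cover $X$ of $M$.

\subsection{Spherical space forms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma\subseteq O(n+1)$ be the conjugate of the deck group by $\Psi$. It acts freely, and $\Psi$ induces a diffeomorphism $M_0=\Sph^n/\Gamma\to M$. By Proposition~\ref{prop:equivariant}, $\widetilde T$ and $\widetilde{\mathcal R}$ descend to $T$ and $\mathcal R$. For $u,v\in\widetilde{\mathcal R}$ and a deck transformation $\alpha$, Proposition~\ref{prop:endpoint} gives
\[
 \dist_X(\widetilde Tu,\alpha\widetilde Tv)
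 =\dist_X(\widetilde Tu,\widetilde T\alpha_0v)
 \leq L\,\dist_{\Sph^n}(u,\alpha_0v).
\]
Taking the minimum over $\alpha$ proves the distance bound. The remaining statements are contained in the two propositions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:myers}]
Choose preimages in $\mathcal R$ of an extremal $k$-tuple in $M$. This gives $\operatorname{pack}_k(M)\leq L\operatorname{pack}_k(M_0)$, and $L<1$ unless $g$ has constant curvature one. The diameter is the case $k=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:homogeneous}]
The isometry group is transitive on $X$, so its conjugate is transitive on $\Sph^n$. The nonempty invariant set $\widetilde{\mathcal R}$ is therefore the whole sphere. The image of normalized volume under $\widetilde T$ is an invariant probability measure on $X$, hence is normalized volume. The same holds on the quotients. The eigenvalue bound follows by pulling back test functions, as in \cite{Milman}.
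\end{proof}

\subsection{Manifolds of large volume}

The asymptotic volume ratio of $N$ is $b=\vol(X)/\vol(\Sph^n)$. We first bound the curvature at the tip in terms of $b$ alone.

\begin{lemma}\label{lem:tip}
If $b\geq7/8$, then $R_0\leq6(1-b)$.
\end{lemma}

\begin{proof}
\noindent\emph{Step 1: an entropy inequality.}
Put $m=n+1$. Write the heat kernel of the fixed metric $G$, based at $o$, as $p=(4\pi s)^{-m/2}e^{-\ell}$. Set
\[
 \mathcal W(s)=\int_N\bigl(s|\nabla\ell|^2+\ell-m\bigr)p,\qquad
 E=\nabla^2\ell-\frac G{2s},\qquad y(s)=\int_NRp.
\]
Ni's entropy formula \cite{Ni,NiAdd} states that
\[
 \mathcal W'=-2s\int_N\bigl(|E|^2+\Ric(\nabla\ell,\nabla\ell)\bigr)p,
 \qquad \mathcal W(0+)=0,\qquad \mathcal W(\infty)=\log b.
\]
Since $N$ has bounded geometry, Gaussian estimates justify the integrations by parts below.

We have $\nabla^2p=(\mathrm d\ell\otimes\mathrm d\ell-\nabla^2\ell)p$. The contracted Bianchi identity gives $\int\langle\Ric,\nabla^2p\rangle=\frac12\int R\Delta p=\frac12y'$. Hence
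\[
 \int_N\Ric(\nabla\ell,\nabla\ell)p
 =\frac{y'}2+\frac y{2s}+\int_N\langle\Ric,E\rangle p.
\]
Using $|E|^2+\langle\Ric,E\rangle\geq-\frac14|\Ric|^2$ and integrating in $s$, we obtain
\begin{equation}\label{eq:entropy}
 \log\frac1b\geq-\mathcal W(s)
 \geq sy(s)-\frac12\int_0^s\tau\int_N|\Ric|^2p_\tau\d\tau.
\end{equation}

\smallskip\noindent\emph{Step 2: the soliton estimate.}
Nonnegative sectional curvature gives $0\leq\Ric\leq\frac R2G$, and so $2|\Ric|^2\leq R^2\leq R_0R$. By \eqref{eq:identities},
\[
 \Delta R=2\Ric(\nabla f,\nabla f)-R-2|\Ric|^2\geq-(1+R_0)R.
\]
Thus $y(s)\geq R_0e^{-(1+R_0)s}$. Taking $s=(1+R_0)^{-1}$ in \eqref{eq:entropy} gives
\[
 \log\frac1b\geq\psi(R_0),\qquad
 \psi(x):=\frac1e\,\frac x{1+x}-\frac18\Bigl(\frac x{1+x}\Bigr)^2.
\]
The function $\psi$ is increasing and concave on $[0,\infty)$, and $\psi(3/4)>0.134>\log(8/7)$. Hence $R_0<3/4$. Concavity of $\psi$ and convexity of $-\log$ now give
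\[
 \tfrac43R_0\log\tfrac87\leq\psi(R_0)\leq\log\tfrac1b\leq8(1-b)\log\tfrac87.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Put $a=6b-5$. By Lemma~\ref{lem:tip}, $1-R_0\geq a\geq1/4$.

\smallskip\noindent\emph{Step 1: absence of conjugate points.}
Let $J$ be the normal Jacobi tensor along $\gamma=\gamma_u$ with $J(0)=0$ and $J'(0)=I$. Before the first conjugate point, Hessian comparison gives $S:=r^{-1}I-J'J^{-1}\geq0$. With $\vartheta=\operatorname{tr}S$, the Riccati equation yields
\[
 \vartheta'+\frac2r\vartheta=|S|^2+\Ric(\dot\gamma,\dot\gamma).
\]
Set $j=r\det(J/r)$. Then $j'/j=r^{-1}-\vartheta$ and $0<j\leq r$. Since $|S|^2\leq\vartheta^2$,
\[
 j''=\bigl(\vartheta^2-|S|^2-\Ric(\dot\gamma,\dot\gamma)\bigr)j
 \geq-r\Ric(\dot\gamma,\dot\gamma).
\]
By \eqref{eq:energy}, $j'\geq1-R_0\geq a$, so $\det(J/r)\geq a$. Therefore no conjugate point occurs.

As $N$ is simply connected, $\exp_o$ is a diffeomorphism, and every $\gamma_u$ is a ray. The singular values of $\mathrm d\exp_o$ are at most one and their product is at least $a$. Hence each of them lies in $[a,1]$.

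\smallskip\noindent\emph{Step 2: passage to the endpoint.}
Step~1 gives $\dist_G(\gamma_u(r),\gamma_v(r))\geq ar|u-v|$. Letting $r\to\infty$, we obtain
\[
 \sin\bigl(\tfrac12\dist_X(\widetilde Tu,\widetilde Tv)\bigr)
 \geq a\sin\bigl(\tfrac12\dist_{\Sph^n}(u,v)\bigr).
\]
So $\widetilde T$ is a homeomorphism whose inverse has pointwise Lipschitz constant at most $1/a$. Since $X$ is a length space, the inverse is $1/a$-Lipschitz.

Step~1 also gives $a(\exp_o)_\#\mathrm dz\leq\vol_G\leq(\exp_o)_\#\mathrm dz$. Test this against $\varphi(\varpi)\mathbf 1_{\{r\leq\rho\leq2r\}}$, where $\varphi\geq0$ is continuous on $X$. Divide by $r^{n+1}$ and let $r\to\infty$, using \eqref{eq:asymptotics}, \eqref{eq:radial} and \eqref{eq:rate}. The result is
\[
 a\,\widetilde T_\#\vol_{\Sph^n}\leq\vol_X\leq\widetilde T_\#\vol_{\Sph^n}.
\]
The distance and volume bounds descend to the quotients. Finally, for smooth $\varphi$ on $M$,
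\[
 \int_{M_0}|\nabla(\varphi\circ T)|^2\leq a^{-1}\int_M|\nabla\varphi|^2,
 \qquad \int_{M_0}(\varphi\circ T)^2\geq\int_M\varphi^2.
\]
The min--max principle gives the eigenvalue bound.
\end{proof}

\section{Planar contractions}\label{sec:plane}

Let $(\Sigma,g)$ be as in Theorem~\ref{thm:plane}. By Schulze and Simon \cite{SchulzeSimon}, the Ricci flow $\partial_tg_t=-2Kg_t$ exists for all time, with bounded curvature and $0\leq K\leq C/t$. Moreover, for each $p\in\Sigma$ there are times $t_j\to\infty$ such that $(\Sigma,t_j^{-1}g_{t_j},p)$ converges smoothly to a complete expanding gradient soliton with asymptotic volume ratio $b$.

In dimension two, Hamilton's matrix Harnack inequality \cite{HamiltonHarnack} reads
\begin{equation}\label{eq:harnack}
 \nabla^2K(e,e)+2s\,\mathrm dK(e)+s^2K+K^2+\frac K{2t}\geq0
\end{equation}
for every unit vector $e$ and every $s\in\R$. The density that transports the initial area turns out to be an explicit function of the curvature, so \eqref{eq:harnack} applies to it directly.

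\begin{lemma}\label{lem:density}
The function $u=1+2tK$ satisfies
\[
 \partial_t(u\vol_{g_t})=(\Delta u)\vol_{g_t},\qquad
 \nabla^2\log u+Kg_t\geq0,\qquad 1\leq u\leq1/b.
\]
\end{lemma}

\begin{proof}
The first assertion follows from $\partial_tK=\Delta K+2K^2$ and $\partial_t\vol_{g_t}=-2K\vol_{g_t}$. Multiplying \eqref{eq:harnack} by $2t$ gives
\[
 \nabla^2u(e,e)+2s\,\mathrm du(e)+s^2(u-1)+Ku\geq0.
\]
For $s=-\mathrm du(e)/u$, this becomes $u\bigl(\nabla^2\log u(e,e)+K\bigr)\geq s^2$. This proves the second assertion.

Summing \eqref{eq:harnack} with $s=0$ over an orthonormal basis gives $\partial_tu\geq0$. Hence $u(p,t)$ is at most the supremum of $1+2K$ on the limit soliton. There, $\nabla^2f=(K+\frac12)G$. Thus $f$ is radial about its minimum point $o$, and $G=\d r^2+h(r)^2\d\theta^2$ with $h=f'/f''(0)$. By \eqref{eq:identities}, $Ke^f$ is constant, so $K$ is largest at $o$ and tends to zero at infinity. Therefore
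\[
 b=\lim_{r\to\infty}h'(r)=\frac1{1+2K(o)},
\]
which gives $u\leq1/b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
\noindent\emph{Step 1: finite-time maps.}
Shi's derivative estimates \cite{Shi} give $|\nabla u|\leq C\min\{t^{1/2},t^{-1/2}\}$. So $-\nabla\log u$ generates diffeomorphisms $\phi_t$ with $\phi_0=\mathrm{id}$. By Lemma~\ref{lem:density},
\[
 \phi_t^*(u\vol_{g_t})=\vol_g,\qquad
 \partial_t(\phi_t^*g_t)=-2\phi_t^*(\nabla^2\log u+Kg_t)\leq0.
\]
Put $w_t=u(\phi_t(\cdot),t)$. The two singular values of $\mathrm d\phi_t$ are at most one, and their product is $1/w_t$. Hence
\begin{equation}\label{eq:planar}
 b^2g\leq w_t^{-2}g\leq\phi_t^*g_t\leq g.
\end{equation}

\smallskip\noindent\emph{Step 2: the limit.}
Fix $p\in\Sigma$. The curvature of $g_t$ tends to zero, and by \eqref{eq:planar} its balls have uniformly quadratic area growth. So along a sequence $t\to\infty$, the pointed surfaces $(\Sigma,g_t,\phi_t(p))$ converge smoothly to $(\R^2,0)$.

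The functions $w_t$ are $Ct^{-1/2}$-Lipschitz for $g$. After passing to a subsequence, they converge locally uniformly to a constant $w\in[1,1/b]$. By the Arzel\`a--Ascoli theorem, we may also assume that $\phi_t$ and its inverse converge. The limit is a homeomorphism $\phi:\Sigma\to\R^2$ with $\phi(p)=0$ and
\[
 w^{-1}\dist_g(x,y)\leq|\phi(x)-\phi(y)|\leq\dist_g(x,y),
 \qquad \phi_\#\vol_g=w\d z.
\]
The preimage of the disk of radius $r$ has area $w\pi r^2$ and lies in $B_{wr}(p)$. Letting $r\to\infty$ gives $w\leq bw^2$. Thus $w=1/b$, and $T(z)=\phi^{-1}(bz)$ has the required properties.
\end{proof}

\section{An obstruction in hyperbolic space}\label{sec:hyperbolic}

We write points of $\Hyp^n$ in polar coordinates $(r,\theta)$ about $o$, and let $\sigma$ be the uniform probability measure on $\Sph^{n-1}$. Choose $c\in(0,1)$ so that $A=\{|\theta_1|\leq c\}$ has measure $a=\sigma(A)\in(1/2,1)$. The set
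\[
 \Omega=\{|\theta_1|\tanh r\leq c\}
\]
is a slab in the Klein model. It is convex and symmetric about $o$. Let $\nu_t$ be the normalized restriction of $\mu_t$ to $\Omega$.

For large $t$, this restriction removes a fixed fraction of the mass but barely changes the mean radius. A contraction must then nearly preserve rays, and we show that this is impossible.

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
Suppose that, along a sequence $t\to\infty$, there are $1$-Lipschitz maps $T_t$ with $(T_t)_\#\mu_t=\nu_t$.

\smallskip\noindent\emph{Step 1: the mean radius.}
The fraction $a(r)$ of the sphere of radius $r$ lying in $\Omega$ equals $a+O(e^{-2r})$. The heat kernel bounds of \cite{DM} give $m_t:=\int r\d\mu_t=O(t)$ and $\mu_t(r\leq\delta t)=O(e^{-\delta t})$ for some $\delta>0$. Hence
\begin{equation}\label{eq:mean}
 \int r\d\nu_t-m_t=\frac1{\mu_t(\Omega)}\int(r-m_t)(a(r)-a)\d\mu_t\to0.
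\end{equation}
Also, $\nu_t$ converges weakly in the closed ball to $a^{-1}\sigma|_A$ on the sphere at infinity.

\smallskip\noindent\emph{Step 2: the image of the center.}
The function
\[
 \Phi_t(z)=\int\bigl(\dist(z,y)-r(y)\bigr)\d\nu_t(y)
\]
is convex, symmetric about $o$, and zero at $o$. Thus it is nonnegative. It converges locally uniformly to $\frac1{2a}\int_A(\beta_\theta+\beta_{-\theta})\d\sigma$, where $\beta_\theta$ is the Busemann function vanishing at $o$. This limit is positive away from $o$, because $\beta_\theta+\beta_{-\theta}>0$ off the geodesic joining $\pm\theta$.

Put $o_t=T_t(o)$ and $D_t(x)=r(x)-\dist(o_t,T_tx)\geq0$. By \eqref{eq:mean},
\[
 \int D_t\d\mu_t+\Phi_t(o_t)=m_t-\int r\d\nu_t\to0.
\]
So $\int D_t\d\mu_t\to0$, and convexity of $\Phi_t$ gives $o_t\to o$. Composing $T_t$ with isometries that tend to the identity, we may assume $T_t(o)=o$. This changes neither $D_t$ nor the weak limit of $(T_t)_\#\mu_t$.

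\smallskip\noindent\emph{Step 3: the boundary map.}
The function $D_t$ is nondecreasing along rays from $o$. Therefore $\int D_t(r,\theta)\d\sigma(\theta)\to0$ for each fixed $r$. A subsequence of $T_t$ converges locally uniformly to a contraction that preserves distance from $o$. Such a map sends rays from $o$ to rays from $o$. It thus has the form $(r,\theta)\mapsto(r,S\theta)$, where $S:\Sph^{n-1}\to\Sph^{n-1}$ is $1$-Lipschitz.

Let $r\geq1$ and suppose that $D:=D_t(r,\theta)<1$. Consider the triangle with vertices $o$, $T_t(1,\theta)$ and $T_t(r,\theta)$. Its sides at $o$ have lengths $l_1\in[1-D,1]$ and $l_2=r-D$, and the third side has length $l_3\leq r-1$. Its angle $\omega$ at $o$ is at most the Euclidean comparison angle, so
\[
 1-\cos\omega\leq\frac{(l_3-l_2+l_1)(l_3+l_2-l_1)}{2l_1l_2}\leq\frac D{1-D}.
\]
Consequently, the distance from the direction of $T_t(r,\theta)$ to $S\theta$ tends to zero in $\mu_t$-probability. By Step~1, $S_\#\sigma=a^{-1}\sigma|_A$.

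We now count preimages, as in the spectral rigidity argument of \cite{AHZ}. If two points had the same image under $S$, then the preimage of a small ball $B$ about that image would contain two disjoint balls of the same radius. This would give $2\sigma(B)\leq\sigma(B)/a$, contrary to $a>1/2$. Thus $S$ is a continuous injection of $\Sph^{n-1}$ into its proper subset $A$, which contradicts the Borsuk--Ulam theorem. So for all large $t$, no contraction sends $\mu_t$ to $\nu_t$.

\smallskip\noindent\emph{Step 4: a smooth potential.}
Fix such a $t$. Let $\ell_\pm$ be the hyperbolic sines of the signed distances from the two walls of $\Omega$, negative in its interior. They satisfy $\nabla^2\ell_\pm=\ell_\pm g$. Choose a smooth convex function $\chi$ that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. Then
\[
 W_j=j\bigl(\chi(\ell_+)+\chi(\ell_-)\bigr)
\]
is smooth, convex and nonnegative. The normalizations of $e^{-W_j}\mu_t$ converge to $\nu_t$ in total variation.

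Suppose that contractions from $\mu_t$ onto these measures exist for infinitely many $j$. Tightness bounds their values at $o$. A locally uniform subsequential limit then sends $\mu_t$ to $\nu_t$, which is impossible. Hence $W=W_j$ has the required property for large $j$.
\end{proof}

\end{document}
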